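\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\exit}{\mathsf{EXIT}}
\newcommand{\gexit}{\mathsf{GEXIT}}
\newcommand{\mmse}{\mathsf{MMSE}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\area}{\mathsf{Area}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\title{Area Theorems by Comparison:\\
From a Frozen Posterior to the Maxwell Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'easson, Montanari, Richardson and Urbanke extended the area theorem to
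general memoryless channels by expressing the derivative of the conditional
entropy through the extrinsic information. Can this formula be obtained
without differentiating the posterior? We show that it follows from one use
of Bayes' rule and one use of Gibbs' inequality. The same comparison gives the
relation between mutual information and mean-square error with no integration
by parts. Finally, we give a short self-contained proof of the other principal
assertion of their paper: on the erasure channel, a balance of areas locates
the maximum likelihood threshold of low-density parity-check ensembles.
\end{abstract}

\section{Introduction}

Above the threshold of iterative decoding, the basic quantity to understand is
the conditional entropy of the codeword given the channel output. M\'easson,
Montanari, Richardson and Urbanke~\cite{MMRU04} proposed to study it through
its response to a change of noise level. Their work leads to two questions:
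(A) Why is this response determined by the extrinsic information on single
symbols? (B) Why, on the binary erasure channel (BEC), can the entropy of a
low-density parity-check (LDPC) ensemble be read off the $\exit$ curve of the
iterative decoder?

Question (A) is answered by the main theorem of~\cite{MMRU04} (Theorem~1
there and here), an explicit formula for the generalized $\exit$ function,
$\gexit$. The original proof is not long. It isolates one symbol by the entropy
chain rule, expands the entropy of that symbol, differentiates every occurrence
of the channel, and checks that the terms coming from the posterior cancel.
The reduction to one symbol is retained in~\cite{MMRU09} and in the recent
extension to mismatched priors~\cite{AP26}. Related formulae for arbitrary
channels appear in~\cite{PV07}.

In Sec.~\ref{sec:general} we replace these steps by a single comparison. We
let the channel move while the receiver keeps its old posterior. The
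logarithmic loss of this receiver is affine in the channel, lies above the
entropy, and touches it at the starting point. The formula is the slope of the
loss. No logarithm is differentiated and nothing has to cancel. The ingredients
are classical: the bound is the one behind the Arimoto--Blahut
algorithm~\cite{Ari72,Bla72}, and reading a derivative at a point of contact is
the envelope principle (see~\cite{MS02}). Our contribution is to observe that
they give the whole theorem. The proof uses nothing from the later sections.

Secs.~\ref{sec:two} and~\ref{sec:maxwell} address question (B), for which
\cite{MMRU04} outlines an argument based on the `Maxwell decoder'. We do not
analyze that decoder. We prove the balance of areas directly, from a formula
for the intersection of two arbitrary linear codes under a random interleaver.

\section{General Channel}
\label{sec:general}

We keep the setting of~\cite{MMRU04}. The alphabets are finite and the input
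$\uX=(X_1,\dots,X_n)$ has an arbitrary fixed law. The channel is memoryless,
with transition probability $Q_{w_j}(y|x)$ at position $j$, where $Q_w$ is
differentiable in $w$ on an open interval. We write $\uY^{[i]}$ for the output
with $Y_i$ removed. The extrinsic information $Z_i$ is any function of
$\uY^{[i]}$ such that $P(x_i|z_i)=P(x_i|\uy^{[i]})$. By definition,
\[
\gexit_i\equiv\frac{\partial}{\partial w_i}H(\uX|\uY).
\]

Fix the operating point $(w_1,\dots,w_n)$. Let $P$ be the joint law there, and
let $Q$, $Q'$ be the channel at position $i$ and its derivative. Sums run over
configurations of positive probability under $P$. Bayes' rule reads
\[
P(\ux|\uy)=\frac{P(\ux|\uy^{[i]})\,Q(y_i|x_i)}{\sum_{x'}P(x'|z_i)\,Q(y_i|x')},
\]
or, after taking logarithms,
\begin{equation}\label{eq:bayes}
-\log P(\ux|\uy)=
\underbrace{\log\frac{\sum_{x'}P(x'|z_i)Q(y_i|x')}{P(x_i|z_i)Q(y_i|x_i)}}
_{\ell(x_i,y_i,z_i)}
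+\underbrace{\log\frac{P(x_i|z_i)}{P(\ux|\uy^{[i]})}}_{c(\ux,\uy^{[i]})}.
\end{equation}

Now move the noise level at position $i$ from $w_i$ to $w$. Denote the new
expectation and conditional entropy by $\E_w$ and $H(w)$, and keep the posterior
$P(\ux|\uy)$ frozen. Suppose for the moment that the zeros of $Q_w$, if any, do
not move with $w$. Gibbs' inequality says that the true posterior minimizes the
expected logarithmic loss. Hence
\begin{equation}\label{eq:gibbs}
H(w)\le F(w)\equiv\E_w[-\log P(\uX|\uY)]
=\sum_{x_i,y_i,z_i}P(x_i,z_i)\,Q_w(y_i|x_i)\,\ell(x_i,y_i,z_i)+\E\,c,
\end{equation}
with equality at $w=w_i$. The last term is constant, since $c$ does not
involve $y_i$. The difference $F-H$ has a minimum at $w_i$, so
$H'(w_i)=F'(w_i)$. This is the desired formula.

\begin{thm}[\cite{MMRU04}]\label{thm:main}
Whenever the derivative defining $\gexit_i$ exists,
\begin{equation}\label{eq:main}
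\gexit_i=\sum_{x_i,y_i,z_i}P(x_i)P(z_i|x_i)\,Q'(y_i|x_i)\,
\log\Bigl\{\sum_{x'}\frac{P(x'|z_i)Q(y_i|x')}{P(x_i|z_i)Q(y_i|x_i)}\Bigr\}.
\end{equation}
\end{thm}

When the zeros do not move, the derivative always exists, because the entropy
is a smooth function of the nonzero transition probabilities. (An endpoint of
the parameter range is then covered too, by extending $Q_w$ linearly past it.)
This is the case in which the calculation of~\cite{MMRU04} applies as written.

\head{Transitions That Touch Zero}

The remaining case, not discussed in~\cite{MMRU04}, is that some transition
probability vanishes at $w_i$ but not identically nearby. Here the derivative
can fail to exist: a uniform bit flipped with probability $|w|/\log(1/|w|)$ has
$H(w)\sim|w|$ near $0$. If it exists, one more comparison gives
(\ref{eq:main}). Let $\Omega$ be the event $Q(Y_i|X_i)>0$, and put
\[
G(w)\equiv P_w(\Omega)\,H_w(\uX|\uY,\Omega),\qquad
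F(w)\equiv\E_w[(\ell+c)\,1_\Omega],
\]
where the entropy is that of the law conditioned on $\Omega$. Then $G\le H$
because conditioning on $1_\Omega$ reduces entropy, and $G\le F$ by Gibbs'
inequality. Both are equalities at $w_i$. The function $G$ involves only
transitions that are positive at $w_i$, so it is differentiable there, and
$H'=G'=F'$. A nonnegative function has derivative zero where it vanishes, so
$\sum_{y:\,Q(y|x)>0}Q'(y|x)=0$. Thus $c$ again contributes nothing to $F'$.
This proves Theorem~\ref{thm:main} in all cases.

\head{Erasure Channel}

Let $w$ be the erasure probability. Then $\ell=0$ if $y_i=x_i$, while
$\ell=-\log P(x_i|z_i)$ and $Q'=1$ if $y_i$ is an erasure. So
\begin{equation}\label{eq:exit}
\gexit_i=H(X_i|\uY^{[i]})\equiv\exit_i .
\end{equation}
Summing over $i$ and integrating over $w$ gives the area theorem
of~\cite{AKtB04}.

\head{Continuous Alphabets and the Gaussian Channel}

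The comparison (\ref{eq:gibbs}) also applies to densities, provided its terms
are integrable. For real inputs we take posterior densities with respect to the
input law, so that $H$ stands for $-I(\uX;\uY)$. This shifts the conditional
entropy by a constant whenever the input entropy is finite. The gap $F-H$ is
the mean divergence between the new posterior and the frozen one, which is at
most the divergence between the two joint laws:
\begin{equation}\label{eq:gap}
0\le F(w)-H(w)\le \E\,D\bigl(Q_w(\cdot|X_i)\,\big\|\,Q(\cdot|X_i)\bigr).
\end{equation}
If the right side is $o(|w-w_i|)$ and $F'(w_i)$ exists, then $H'(w_i)$ exists
and equals $F'(w_i)$.

For example, use natural logarithms and let $Y_j=\gamma X_j+W_j$, with
$\gamma=\sqrt{\snr}>0$, independent standard Gaussian noise, and
$\E X_j^2<\infty$. After moving a term free of $y_i$ into $c$, we have
\[
\ell(x,y,z)=\log\int e^{\gamma x'y-\gamma^2x'^2/2}\,P(dx'|z)
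-\gamma xy+\tfrac12\gamma^2x^2,
\qquad
\frac{\partial\ell}{\partial y}=\gamma\bigl(\E[X_i|y,z]-x\bigr).
\]
If the amplitude at position $i$ becomes $\sigma$, then
$F=\E\,\ell(X_i,\sigma X_i+W_i,Z_i)+\text{const}$. The integrand is convex in
$\sigma$. It is integrable for every $\sigma$, since the logarithm lies between
$\gamma y\,\E[X_i|z]-\gamma^2\E[X_i^2|z]/2$ and $y^2/2$. We may therefore
differentiate under the expectation:
\[
\frac{dF}{d\sigma}\Big|_{\sigma=\gamma}
=\gamma\,\E\bigl[X_i\bigl(\E[X_i|\uY]-X_i\bigr)\bigr]=-\gamma\,\mmse_i,
\qquad \mmse_i\equiv\E\bigl(X_i-\E[X_i|\uY]\bigr)^2 .
\]
The right side of (\ref{eq:gap}) is $(\sigma-\gamma)^2\,\E X_i^2/2$. Passing to
the parameter $w=\sigma^2$, we recover the identity of Guo, Shamai and
Verd\'u~\cite{GSV05}.

\begin{coro}
For the Gaussian channel with $w=\snr$ and inputs of finite second moment,
$\gexit_i=-\frac12\mmse_i$.
\end{coro}

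\section{Area Theorem for Two Interleaved Codes}
\label{sec:two}

From now on entropies are in bits. For a linear code $C\subseteq\F_2^N$, let
$Nf_C(x)$ be the conditional entropy of a uniform codeword sent over the
BEC$(x)$. It is the expected dimension of the subcode supported on the erased
positions. By (\ref{eq:exit}), $f_C'$ is the $\exit$ function of $C$. It takes
values in $[0,1]$ and is nondecreasing, since further erasures cannot lower a
conditional entropy. In particular $f_C$ is convex.

Given two linear codes $A,B\subseteq\F_2^N$ and a uniform permutation $\pi$ of
the coordinates, we shall compute $\E\dim(A\cap\pi B)$ from $f_A$ and $f_B$.
The plan is to cut the links between the two codes one at a time, and to
replace each by two erasure channels.

This is the adaptive interpolation method of Barbier and Macris~\cite{BM19a},
which Barbier, Chan and Macris~\cite{BCM18} applied to a sparse model with
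Poisson degrees on the BEC. The two paths chosen at the end follow the pattern
of~\cite{BMM17}, our injectivity argument is a discrete form of the Jacobian
bound in~\cite{BM19b}, and the use of revealed coordinates to destroy
correlations goes back to~\cite{Mon08}. Interpolating on single links makes
each step a statement about two linear forms, whatever the codes are.

\head{Cutting One Link}

Put the coordinates of $A$ and of $B$ in independent uniformly random orders
$\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$, and regard them as
linear forms on $A\times B$. For $0\le a,b\le N-t$, let $S\subseteq A\times B$
be the subspace defined by $t$ \emph{links} and $a+b$ \emph{pins}:
\[
\alpha_k=\beta_k\quad(k\le t),\qquad
\alpha_k=0\quad(k>N-a),\qquad
\beta_k=0\quad(k>N-b).
\]
Write $D(t,a,b)\equiv\dim S$ and $\Phi\equiv\E D$. Our target is
$\Phi(N,0,0)=\E\dim(A\cap\pi B)$. A transposition in either order changes at
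most two constraints, and so changes $D$ by at most $2$. Revealing the two
orders one entry at a time thus gives a martingale with $2N$ increments bounded
by $2$, whence
\begin{equation}\label{eq:var}
\operatorname{Var}D\le 8N .
\end{equation}

Call a coordinate \emph{free} if it is neither linked nor pinned. Fix an
integer $s\ge1$, and assume that each side has more than $s$ free coordinates.
Let $\mathcal F$ record the constraints. Given $\mathcal F$, the free
coordinates on the two sides are in independent uniform orders. Let $\hat p$
and $\hat q$ be the fractions of free coordinates of $A$ and of $B$ that do not
vanish identically on $S$, and let $p=p(t,a,b)$ and $q=q(t,a,b)$ be their
means. Since $p$ is the probability that $\alpha_{t+1}\ne0$ as a form on $S$,
it is nonincreasing in $a$ and in $b$. Set
\[
\delta(t,a,b)\equiv p(t,a,b)-p(t,a+s,b+1)\ge0 .
\]

Choose a free coordinate $\alpha$ of $A$ and a free coordinate $\beta$ of $B$
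at random, and let $\kappa$ be the probability that $\alpha=\beta\ne0$ as forms
on $S$. New constraints lower the expected dimension by the following amounts:
\[
\begin{array}{c|c|c|c}
\text{pin }\alpha&\text{pin }\beta&\text{pin both}&\text{link them}\\ \hline
p&q&p+q-\kappa&p+q-\E[\hat p\hat q]-\kappa
\end{array}
\]
The last entry is the probability that the two forms are not both zero, less
the probability that they are equal and nonzero. The third entry also equals
$q+p(t,a,b+1)$, so $0\le\kappa\le\delta$.

Let $\xi,\eta$ be independent Bernoulli variables with means $1-y$ and $1-x$,
where $y\in[0,1]$ is arbitrary and $x=p$. The table gives
\begin{equation}\label{eq:exact}
\Phi(t+1,a,b)-\E\,\Phi(t,a+\xi,b+\eta)
=-xy+\Cov(\hat p,\hat q)+(x+y-xy)\kappa .
\end{equation}
To bound the covariance, let $\Delta\equiv[D(t,a,b)-D(t,a+s,b)]/s$. Pinning a
coordinate that vanishes on $S$ costs nothing, so
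$\E[\Delta|\mathcal F]\le\hat p$. Also
$\E\Delta=\frac1s\sum_{j=0}^{s-1}p(t,a+j,b)\ge p-\delta$. In the decomposition
\[
\Cov(\hat p,\hat q)
=\E\bigl[(\hat p-\E[\Delta|\mathcal F])(\hat q-q)\bigr]+\Cov(\Delta,\hat q),
\]
the first term is therefore at most $\delta$ in absolute value. The second is
$O(\sqrt N/s)$ by (\ref{eq:var}). Here and in the rest of this section, implied
constants are absolute. Equation (\ref{eq:exact}) becomes
\begin{equation}\label{eq:step}
\Phi(t+1,a,b)=\E\,\Phi(t,a+\xi,b+\eta)-xy+O\bigl(\delta(t,a,b)+\sqrt N/s\bigr).
\end{equation}
For fixed $t$, the sum of $\delta$ over all admissible $(a,b)$ telescopes along
chains of step $(s,1)$. Each chain contributes at most $1$ and starts at a
point with $a<s$ or $b=0$. Hence
\begin{equation}\label{eq:tele}
\sum_{a,b}\delta(t,a,b)\le(s+1)N .
\end{equation}

\head{Cutting All the Links}

Take $s=\lceil N^{5/8}\rceil$, $T=\lceil N^{7/8}\rceil$ and $M=N-2T$. We may
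assume that $N$ is large, so that $s<T$ and $M>0$. Fix a nondecreasing function
$\psi:[0,1]\to[0,1]$. Start from $(a_M,b_M)$ uniform in $\{0,\dots,T-1\}^2$,
and for $t=M-1,\dots,0$ set
\begin{gather*}
x_t=p(t,a_{t+1},b_{t+1}),\qquad y_t=\psi(x_t),\\
a_t=a_{t+1}+1\{U_t>y_t\},\qquad b_t=b_{t+1}+1\{V_t>x_t\},
\end{gather*}
where the $U_t,V_t$ are independent and uniform on $[0,1]$. This path uses only
the deterministic function $p$, and not the random orders. At least $T$
coordinates stay free on each side.

For fixed $U_t,V_t$, the step $(a_{t+1},b_{t+1})\mapsto(a_t,b_t)$ is injective.
Indeed, suppose that two points $v,v'$ have the same image, and label them so
that $p(t,v)\ge p(t,v')$. Each increment at $v$ is at most the corresponding
one at $v'$, so $v\ge v'$ coordinatewise. Then $p(t,v)\le p(t,v')$ by
monotonicity. Thus the two values of $p$ agree, the increments agree, and
$v=v'$.

It follows that $(a_t,b_t)$ takes each value with probability at most $T^{-2}$.
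By (\ref{eq:tele}), the mean of $\delta$ at each step is at most
$(s+1)N/T^2=O(N^{-1/8})$. Summing (\ref{eq:step}) along the path gives
\begin{equation}\label{eq:sum}
\E\,\Phi(M,a_M,b_M)=\E\,\Phi(0,a_0,b_0)-M\,\E\,\overline{xy}+O(N^{7/8}),
\end{equation}
where a bar denotes the average over $t=0,\dots,M-1$.

Each constraint changes the dimension by at most one, so the left side is
$\Phi(N,0,0)+O(T)$. At $t=0$ the two codes are separate. Comparing $a$ and $b$
with binomial numbers of pins, we get for all $x,y\in[0,1]$
\[
|\Phi(0,a,b)-Nf_A(y)-Nf_B(x)|\le|a-N(1-y)|+|b-N(1-x)|+\sqrt N .
\]
Now $a_0-a_M-M(1-\bar y)$ is a sum of $M$ martingale differences bounded by
one. So $\E|a_0-N(1-\bar y)|=O(T)$, and likewise
$\E|b_0-N(1-\bar x)|=O(T)$. Substituting in (\ref{eq:sum}), we obtain
\begin{equation}\label{eq:rule}
\frac1N\,\E\dim(A\cap\pi B)
=\E\bigl[f_A(\bar y)+f_B(\bar x)-\overline{xy}\,\bigr]+O(N^{-1/8}).
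\end{equation}

It remains to choose $\psi$. Write $J(x,y)\equiv f_A(y)+f_B(x)-xy$. If $\psi$
is a constant $y$, the bracket in (\ref{eq:rule}) equals $J(\bar x,y)$, which is
at least $\min_xJ(x,y)$; and $y$ is arbitrary. If instead $\psi=f_B'$, then
$x_t$ minimizes $J(\cdot,y_t)$. By convexity of $f_A$ and $f_B$, the bracket is
at most the average of the $J(x_t,y_t)$, and so at most $\max_y\min_xJ(x,y)$.
The two bounds match.

\begin{thm}\label{thm:two}
Uniformly over linear codes $A,B\subseteq\F_2^N$,
\[
\frac1N\,\E\dim(A\cap\pi B)
=\max_{y\in[0,1]}\min_{x\in[0,1]}\{f_A(y)+f_B(x)-xy\}+O(N^{-1/8}).
\]
\end{thm}

\section{Maxwell Construction}
\label{sec:maxwell}

Take the standard ensemble ${\rm LDPC}(n,\lambda,\rho)$, in which a uniform
permutation matches variable sockets to check sockets and multiple edges count
modulo two. The degrees are bounded, and check degrees are at least two. If
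$\Lambda$ is the variable degree distribution from the node perspective, then
$\lambda=\Lambda'/\Lambda'(1)$ and there are $N=n\Lambda'(1)$ edges. The
iterative $\exit$ curve, with its unstable branches included, is
$x\mapsto(\epsilon(x),h(x))$, where
\[
y(x)=1-\rho(1-x),\qquad \epsilon(x)=\frac{x}{\lambda(y(x))},\qquad
h(x)=\Lambda(y(x)).
\]
The signed area between this curve and the vertical line at $\epsilon$, up to
height $h(x)$, is
\[
\area(\epsilon,x)\equiv\int_0^x\bigl(\epsilon-\epsilon(u)\bigr)\,dh(u).
\]

Transmit over the BEC$(\epsilon)$ and fix the erasure pattern. Let $A$ consist
of the words on the variable sockets that are constant at each variable node
and zero at the unerased ones. Let $B$ consist of the words on the check
sockets that have even weight at each check. Then $A\cap\pi B$ is a copy of the
subcode supported on the erasures, so its dimension is the entropy left by this
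pattern.

We have $Nf_A(y)=\sum_{i\text{ erased}}y^{\deg i}$. The number of erased nodes
of each degree is binomial, so the uniform distance from $f_A$ to
$\epsilon\Lambda/\Lambda'(1)$ has mean $O(n^{-1/2})$. On the check side,
$f_B(0)=0$ and $f_B'(x)=y(x)$, an increasing bijection of $[0,1]$. For
$y=y(x)$, the inner minimum in Theorem~\ref{thm:two} is thus attained at $x$.
After multiplication by $N/n$, its limiting value is
\[
\epsilon\Lambda(y(x))+\Lambda'(1)\bigl[f_B(x)-xy(x)\bigr]
=\epsilon h(x)-\Lambda'(1)\int_0^xu\,dy(u)=\area(\epsilon,x),
\]
where we used $dh=\Lambda'(1)\lambda(y)\,dy$. This determines the entropy.

The area is continuous in $x$ and affine in $\epsilon$, with slope $h(x)$. Its
maximum over $x$ therefore has derivative $h(x_*)$ wherever the maximizer $x_*$
is unique. The entropies are convex in $\epsilon$, and derivatives of
convergent convex functions converge wherever the limit is differentiable.
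Together with (\ref{eq:exit}), this determines the maximum likelihood (ML)
$\exit$ curve.

\begin{coro}\label{cor:maxwell}
For ${\rm LDPC}(n,\lambda,\rho)$ on the BEC$(\epsilon)$,
\begin{equation}\label{eq:maxwell}
\frac1n\,\E H(\uX|\uY)=\max_{x\in[0,1]}\area(\epsilon,x)+O(n^{-1/8}).
\end{equation}
At every $\epsilon\in(0,1)$ with a unique maximizer $x_*$, the ensemble average
of $\frac1n\sum_i\exit_i$ converges to $h(x_*)$.
\end{coro}

The limit in (\ref{eq:maxwell}) is known. M\'easson, Montanari and
Urbanke~\cite{MMU08} proved it by counting the codewords of the residual graph,
under a condition to be checked on the degree distribution. In general it is,
up to details of the model, the rank formula for sparse random matrices applied
to the erased columns. One inequality in that formula is due to
Lelarge~\cite{Lel13}, through matchings. The other was proved
in~\cite{CG18,CEGHR} by the Aizenman--Sims--Starr scheme; these papers also
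treat other fields and unbounded degrees. The proof above obtains both
inequalities from (\ref{eq:rule}), and uses neither density evolution nor the
local structure of the graph. We know of no earlier statement of
Theorem~\ref{thm:two} for arbitrary pairs of codes.

\head{Regular Ensembles}

Let $\lambda(x)=x^{l-1}$ and $\rho(x)=x^{r-1}$ with $3\le l<r$. The derivative
$\epsilon'(x)$ has the sign of
\[
\frac{y(x)}{xy'(x)}-(l-1)=\frac1{r-1}\sum_{j=0}^{r-2}(1-x)^{-j}-(l-1),
\]
which increases from $2-l$ to $+\infty$. So $\epsilon(x)$ falls from $+\infty$
to its minimum, the iterative threshold $\epsilon_{\rm IT}$, and then rises to
$1$. For $\epsilon\le\epsilon_{\rm IT}$ the area is maximized only at $x=0$.
For larger $\epsilon$ the only other candidate is the largest solution
$x(\epsilon)$ of $\epsilon(x)=\epsilon$, which is the fixed point reached by
the iterative decoder.

The function $\area(\epsilon,x(\epsilon))$ is negative at $\epsilon_{\rm IT}$,
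has derivative $h(x(\epsilon))>0$, and equals $1-l/r>0$ at $\epsilon=1$. It
thus has a single zero, where the regions enclosed by the curve on the two
sides of the vertical line have equal areas. Corollary~\ref{cor:maxwell} now
gives the picture described in~\cite{MMRU04}.

\begin{coro}
For a regular ensemble with $3\le l<r$, the ML threshold $\epsilon_{\rm ML}$,
above which $\E H(\uX|\uY)$ is linear in $n$, is the unique point where the two
areas balance. The limiting ML $\exit$ curve vanishes below $\epsilon_{\rm ML}$
and coincides with the iterative curve above it.
\end{coro}

\begin{thebibliography}{99}
\small

\bibitem{MMRU04} C.~M\'easson, A.~Montanari, T.~Richardson and R.~Urbanke,
``Life above threshold: from list decoding to area theorem and MSE'',
{\em Proc. IEEE Information Theory Workshop}, San Antonio, 2004.
arXiv:cs/0410028.

\bibitem{MMRU09} C.~M\'easson, A.~Montanari, T.~Richardson and R.~Urbanke,
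``The generalized area theorem and some of its consequences'',
{\em IEEE Trans. Inform. Theory}, vol.~55, 2009. arXiv:cs/0511039.

\bibitem{AP26} Z.~Aharoni and H.~D.~Pfister,
``Conservation laws for diffusion models'', arXiv:2607.10067, 2026.

\bibitem{PV07} D.~P.~Palomar and S.~Verd\'u,
``Representation of mutual information via input estimates'',
{\em IEEE Trans. Inform. Theory}, vol.~53, pp.~453--470, 2007.

\bibitem{Ari72} S.~Arimoto,
``An algorithm for computing the capacity of arbitrary discrete memoryless
channels'', {\em IEEE Trans. Inform. Theory}, vol.~18, 1972.

\bibitem{Bla72} R.~E.~Blahut,
``Computation of channel capacity and rate-distortion functions'',
{\em IEEE Trans. Inform. Theory}, vol.~18, 1972.

\bibitem{MS02} P.~Milgrom and I.~Segal,
``Envelope theorems for arbitrary choice sets'',
{\em Econometrica}, vol.~70, 2002.

\bibitem{AKtB04} A.~Ashikhmin, G.~Kramer and S.~ten~Brink,
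``Extrinsic information transfer functions: model and erasure channel
properties'', {\em IEEE Trans. Inform. Theory}, vol.~50, 2004.

\bibitem{GSV05} D.~Guo, S.~Shamai and S.~Verd\'u,
``Mutual information and minimum mean-square error in Gaussian channels'',
{\em IEEE Trans. Inform. Theory}, vol.~51, 2005. arXiv:cs/0412108.

\bibitem{BM19a} J.~Barbier and N.~Macris,
``The adaptive interpolation method: a simple scheme to prove replica formulas
in Bayesian inference'', {\em Probab. Theory Related Fields}, vol.~174, 2019.

\bibitem{BCM18} J.~Barbier, C.~L.~Chan and N.~Macris,
``Adaptive path interpolation method for sparse systems: application to a
censored block model'', arXiv:1806.05121, 2018.

\bibitem{BMM17} J.~Barbier, N.~Macris and L.~Miolane,
``The layered structure of tensor estimation and its mutual information'',
{\em Proc. 55th Allerton Conference}, 2017.

\bibitem{BM19b} J.~Barbier and N.~Macris,
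``The adaptive interpolation method for proving replica formulas. Applications
to the Curie--Weiss and Wigner spike models'', {\em J. Phys. A}, vol.~52, 2019.

\bibitem{Mon08} A.~Montanari,
``Estimating random variables from random sparse observations'',
{\em European Trans. Telecommunications}, vol.~19, 2008.

\bibitem{MMU08} C.~M\'easson, A.~Montanari and R.~Urbanke,
``Maxwell construction: the hidden bridge between iterative and maximum a
posteriori decoding'', {\em IEEE Trans. Inform. Theory}, vol.~54,
pp.~5277--5307, 2008.

\bibitem{Lel13} M.~Lelarge,
``Bypassing correlation decay for matchings with an application to XORSAT'',
{\em Proc. IEEE Information Theory Workshop}, 2013.

\bibitem{CG18} A.~Coja-Oghlan and P.~Gao,
``The rank of random matrices over finite fields'', arXiv:1810.07390, 2018.

\bibitem{CEGHR} A.~Coja-Oghlan, A.~A.~Erg\"ur, P.~Gao, S.~Hetterich and
M.~Rolvien, ``The rank of sparse random matrices'', arXiv:1906.05757, 2019.

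\end{thebibliography}
\end{document}
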